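\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}

\title{Roots of outer automorphisms of free products\\ and of hyperbolic groups}
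\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerch proved that roots are unique in the level $3$ congruence subgroup of $\Out(F_N)$. We extend this theorem to free products $G_1\ast\dots\ast G_r\ast F_N$ of countable groups and to all levels $m\geq 3$, under a condition on the factors which is necessary and sufficient. We deduce that $\Out(G)$ virtually has unique roots whenever $G$ is toral relatively hyperbolic. For an arbitrary hyperbolic group $G$, we show that $\Out(G)$ virtually has unique roots if and only if it is virtually torsion free.
\end{abstract}

\section{Introduction}

A group is an \emph{$R$-group} if $x^k=y^k$ with $k\geq1$ implies $x=y$. This is much stronger than being torsion free. For instance, two elements of an $R$-group commute as soon as they have nonzero powers which commute. The group $\GL_n(\ZZ)$ is virtually an $R$-group, and so are mapping class groups of orientable surfaces, by work of Bonatti and Paris~\cite{BP}. In answer to a question of Handel and Mosher~\cite{HMab}, Guerch~\cite[Theorem~1.1]{Gue22} showed that the kernel $\IA_N(\ZZ/3\ZZ)$ of $\Out(F_N)\to\GL_N(\ZZ/3\ZZ)$ is an $R$-group.

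More recently, Guerch~\cite{Gue26} studied free products of finitely presented groups satisfying suitable aperiodicity assumptions, and in particular toral relatively hyperbolic groups. He constructed a torsion free subgroup of finite index in the outer automorphism group whose elements fix their periodic conjugacy classes of elements and of free factors. Uniqueness of roots is not among the conclusions of his main theorems. To our knowledge it has not been established for $\Out(G)$ even when $G$ is a torsion free hyperbolic group.

In this article we determine exactly when the theorem on roots holds for a free product. Let
\[G=G_1\ast\dots\ast G_r\ast F_N,\]
where the $G_i$ are nontrivial countable groups. Write $\cG=\{[G_1],\dots,[G_r]\}$, and let $\Out(G,\cG)$ be the group of outer automorphisms fixing each conjugacy class $[G_i]$. It maps to each $\Out(G_i)$, and to $\GL_N(\ZZ)$ by killing the $G_i$. Given a family $\cO$ of subgroups $O_i\subseteq\Out(G_i)$, let $\IA(G,\cO,m)$ consist of the elements of $\Out(G,\cG)$ which have trivial image in $\GL_N(\ZZ/m\ZZ)$ and whose image in $\Out(G_i)$ lies in $O_i$ for every $i$. For a group $A$ and a subgroup $O\subseteq\Out(A)$ with preimage $\widetilde O$ in $\Aut(A)$, we set
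\[\Hol(O)=A\rtimes\widetilde O .\]

\begin{theo}\label{T:free}
Let $m\geq3$, and suppose that $N\geq1$ or $r\geq3$. Then $\IA(G,\cO,m)$ is an $R$-group if and only if $\Hol(O_i)$ is an $R$-group for every $i$. In that case $\Hol(\IA(G,\cO,m))$ is an $R$-group as well.
\end{theo}

The theorem of~\cite{Gue22} is the case $r=0$, $m=3$, and we do not use it. The only nontrivial free product left out is $G_1\ast G_2$, for which $\IA(G,\cO,m)$ is simply $\widetilde O_1\times\widetilde O_2$. The factors need not be finitely generated or residually finite. In particular, methods based on nilpotent quotients, such as those of Bass and Lubotzky~\cite{BL} or Fisher and Ng~\cite{FN}, are not available here.

Combining the proof of Theorem~\ref{T:free} with JSJ theory gives the following. The group $\Out(G,\cP)$ consists of the outer automorphisms fixing the conjugacy class of every member of $\cP$.

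\begin{theo}\label{T:rel}
Let $G$ be a torsion free group, hyperbolic relative to a finite family $\cP$ of nontrivial, proper, finitely generated subgroups. Let $\Gamma\subseteq\Out(G,\cP)$ be a subgroup such that $\Hol(\Gamma|_P)$ is an $R$-group for every $P\in\cP$. Then $\Gamma$ has a finite index subgroup $\Gamma'$ such that $\Gamma'$ and $\Hol(\Gamma')$ are $R$-groups.

In particular, $\Out(G)$ and $\Aut(G)$ are virtually $R$-groups for every toral relatively hyperbolic group $G$.
\end{theo}

This covers torsion free hyperbolic groups and limit groups. For hyperbolic groups with torsion, we show that the obvious obstruction is the only one.

\begin{theo}\label{T:hyp}
Let $G$ be a hyperbolic group. Then $\Out(G)$ is virtually an $R$-group if and only if $\Out(G)$ is virtually torsion free. This holds whenever $G$ is virtually torsion free or one-ended.
\end{theo}

If $L$ is a hyperbolic group which is not virtually torsion free, then neither is $\Out(L\ast\ZZ)$, since it contains $L$. By Kapovich and Wise~\cite{KW}, such an $L$ exists exactly when some hyperbolic group is not residually finite, and an example of the latter is announced in~\cite{OAI}. Granting that example, the condition in Theorem~\ref{T:hyp} is not automatic. None of our proofs depends on it.

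Let us outline the proof of Theorem~\ref{T:free}. As in~\cite{Gue22}, we argue by induction and separate the cases where a maximal invariant free factor system is sporadic or not. The argument of~\cite{Gue22} concludes with the Tits alternative and with the structure of virtually abelian subgroups of $\IA_N(\ZZ/3\ZZ)$, which we do not have for general factors. We first prove an aperiodicity statement for the mapping torus of a single automorphism (Proposition~\ref{P:aper}). It extends results of Handel and Mosher~\cite{HM} and of Guerch~\cite{Gue26} to factors with no finiteness assumption. Now let $\phi^k=\psi^k$. In the nonsporadic case, $\psi\phi^{-1}$ acts isometrically on the attracting tree of $\phi$. Aperiodicity shows that this tree is covered by fixed sets of representatives of $\psi\phi^{-1}$. This yields an invariant simplicial tree, as in the work of Guirardel and Levitt presented in~\cite{GH22,HW}. On that tree we compare $\phi$ and $\psi$ one edge at a time.

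Section~\ref{S:prelim} contains the background. Sections~\ref{S:spor} and~\ref{S:nonspor} prepare the two cases of the induction, and Theorem~\ref{T:free} is proved in Section~\ref{S:proof}. Theorems~\ref{T:rel} and~\ref{T:hyp} are proved in Sections~\ref{S:rel} and~\ref{S:hyp}.

\section{Preliminaries}\label{S:prelim}

\subsection{$R$-groups and mapping tori}

A subgroup $K$ of a group is \emph{root-closed} if $x^k\in K$ with $k\geq1$ implies $x\in K$. An $R$-group is torsion free. Its centralizers are root-closed, because $(gxg^{-1})^k=x^k$ forces $gxg^{-1}=x$. Hence an element of an $R$-group which normalizes a cyclic subgroup centralizes it.

Let $\phi\in\Out(A)$ be represented by $\Phi$. Its \emph{mapping torus} is $M(\phi)=A\rtimes\langle t\rangle$, where $t$ has infinite order and $tat^{-1}=\Phi(a)$. The \emph{degree} of $at^n$ is $n$. Elements of degree $n$ act on $A$ as the representatives of $\phi^n$. Note that $x^k=y^k$ implies $xy^{-1}\in A$.

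\begin{lem}\label{L:hol}
Let $O\subseteq\Out(A)$ be a subgroup. If $\Hol(O)$ is an $R$-group, so is $M(\phi)$ for every $\phi\in O$. The converse holds if $A$ has trivial centre and $O$ is an $R$-group.
\end{lem}

\begin{proof}
The group $M(\phi)$ embeds in $\Hol(O)\times\ZZ$. For the converse, let $\Phi^k=\Psi^k$ in $\widetilde O$. Since $O$ is an $R$-group, $\Psi=\ad_a\Phi$ for some $a\in A$. The element $(at)^kt^{-k}$ of $A$ is central, hence trivial, so $a=1$. Thus $\widetilde O$ is an $R$-group. Finally, $(a,\Phi)\mapsto(\ad_a\Phi,\Phi)$ embeds $\Hol(O)$ in $\widetilde O\times\widetilde O$.
\end{proof}

\subsection{Splittings and free factor systems}

A \emph{splitting} of $G$ is a minimal action without inversion on a simplicial tree $U$, possibly a point. Stabilizers are written $G_v$ and $G_e$. We denote by $\Out^0(U)$ the group of outer automorphisms which preserve $U$ and act trivially on $G\backslash U$. It maps to $\Out(G_v)$ for every vertex $v$, and we write $\phi|_{G_v}$ for the image of $\phi$.

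Let $(G,\cG)$ be as in the introduction. A subgroup is \emph{peripheral} if it is conjugate into some $G_i$. A \emph{free splitting} of $(G,\cG)$ is a splitting with trivial edge stabilizers in which the $G_i$ are elliptic. Its nontrivial vertex stabilizers are \emph{free factors} of $(G,\cG)$, and their conjugacy classes form a \emph{free factor system} $\cF$. The splitting is then called a \emph{Grushko $(G,\cF)$-tree}. We write $\cF\leq\cF'$ if every member of $\cF$ is conjugate into a member of $\cF'$. The system $\cF$ is \emph{proper} if $\cF\neq\{[G]\}$.

We use the following standard facts (see~\cite[Section~1]{Hor14}). A free factor $A$ is malnormal and inherits a free product structure $(A,\cG|_A)$. If $\phi$ fixes $[A]$, it induces $\phi|_A\in\Out(A)$, and $M(\phi|_A)$ is the normalizer of $A$ in $M(\phi)$. A nontrivial intersection $A\cap B$ of free factors is a free factor of $(A,\cG|_A)$ and of $(G,\cG)$. The class $[A]$, together with the classes of those $G_i$ which are not conjugate into $A$, forms a free factor system $\cG\vee A$.

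The \emph{complexity} of $(G,\cG)$ is $2N+r$. It drops when we pass to $(A,\cG|_A)$ for a free factor $A\neq G$, and when we pass to $(G,\cF)$ with $\cF>\cG$.

Suppose that $G$ is neither peripheral nor cyclic. Then $G$ has trivial centre. A proper system $\cF$ is \emph{sporadic} if $G=A\ast B$ with $\cF=\{[A],[B]\}$, or $G=A\ast\ZZ$ with $\cF=\{[A]\}$. Otherwise it is \emph{nonsporadic}. In the sporadic case $\Out(G,\cF)$ preserves the Bass--Serre tree $S$ of this decomposition. The group $\Out^0(S)$ is then $\Aut(A)\times\Aut(B)$ or $A\rtimes\Aut(A)$ respectively~\cite[Proposition~4.2]{Lev}.

Let $S$ be a free splitting. A free factor $B$ which is not elliptic in $S$ has a minimal subtree $S_B$, with finitely many $B$-orbits of edges. Since $G$ acts freely on edges, for two such factors $B,B'$ we have:
\begin{equation}\label{E:inter}
B\cap B'\text{ has finitely many orbits of edges in }S_B\cap S_{B'}.
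\end{equation}

\subsection{Neat outer automorphisms}

Following Borel~\cite{Bor}, an invertible matrix is \emph{neat} if its eigenvalues generate a torsion free subgroup of $\mathbb C^*$. Neatness passes to invariant subspaces, to quotients, and to extensions by trivial representations. The next lemma is classical.

\begin{lem}\label{L:neat}
$(1)$ A neat matrix preserves its periodic subspaces and fixes its periodic vectors.

$(2)$ A group of neat matrices is an $R$-group.

$(3)$ If $m\geq3$, every matrix of $\GL_n(\ZZ)$ congruent to the identity modulo $m$ is neat.
\end{lem}

\begin{proof}
If $u$ is neat, the map $z\mapsto z^k$ is injective on its spectrum and has nonzero derivative there. By interpolation, $u$ is a polynomial in $u^k$. So $u$ preserves its periodic subspaces. A nonzero periodic vector is then an eigenvector for a root of unity, which must be $1$. If $u^k=v^k$ in a group of neat matrices, then $u$ commutes with $v$, so $uv^{-1}$ has finite order and is trivial by $(1)$.

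In $(3)$, every element of the group generated by the eigenvalues is $1+m\alpha$ for an algebraic integer $\alpha$. If it is a root of unity, all conjugates of $\alpha$ have modulus at most $2/m<1$, so $\alpha=0$.
\end{proof}

Let $V(G,\cG)=H_1(G/\langle\!\langle G_1,\dots,G_r\rangle\!\rangle;\QQ)$. An element of $\Out(G,\cG)$ is \emph{neat} if it acts on $V(G,\cG)$ by a neat matrix. A subgroup is neat if all its elements are.

\begin{lem}\label{L:restr}
Let $\phi\in\Out(G,\cG)$ be neat and let $\cF$ be a $\phi$-invariant free factor system. Then $\phi$ fixes every $[A]\in\cF$. Moreover, $\phi\in\Out(G,\cF)$ and $\phi|_A\in\Out(A,\cG|_A)$ are neat.
\end{lem}

\begin{proof}
If $A$ contains a conjugate of some $G_i$, then no other member of $\cF$ does, so $[A]$ is fixed. The remaining members give nonzero independent subspaces of $V(G,\cG)$. These are periodic, hence invariant. Finally, $V(G,\cF)$ is a quotient of $V(G,\cG)$ and $V(A,\cG|_A)$ is a subspace of it.
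\end{proof}

The following observation goes back to Ivanov and is also used in~\cite{Gue26}.

\begin{lem}\label{L:graph}
Let $\phi\in\Out(G,\cG)$ be neat. Suppose that $M(\phi)$ acts on a simplicial tree $U$, that $G\backslash U$ is a finite graph, and that the $G_i$ are elliptic. If the induced automorphism of $G\backslash U$ fixes some vertex and all vertices of valence one, then it is the identity.
\end{lem}

\begin{proof}
The space $H_1(G\backslash U;\QQ)$ is an equivariant quotient of $V(G,\cG)$. The action on it is neat and of finite order, hence trivial. An automorphism of a finite connected graph which is trivial in homology and fixes the vertices of valence one is the identity or a rotation of a circle~\cite[Lemma~1.1]{Iva}.
\end{proof}

\subsection{Train tracks and arational trees}

Assume here that $G$ is torsion free and that $\cF$ is nonsporadic. An element of $\Out(G,\cF)$ is \emph{irreducible} if it preserves no proper free factor system $\cF'>\cF$. It is \emph{fully irreducible} if all its positive powers are irreducible. The next statement generalizes a theorem of Bestvina and Handel~\cite{BH}.

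\begin{theo}[\cite{FM,Lym}]\label{T:tt}
Let $\phi\in\Out(G,\cF)$ be irreducible and let $\Phi\in\phi$. There exist a Grushko $(G,\cF)$-tree $S$ and a map $f\colon S\to S$ with $f(gx)=\Phi(g)f(x)$, sending vertices to vertices, such that all iterates of $f$ are injective on each edge and the transition matrix of $f$ on $G\backslash S$ is irreducible.
\end{theo}

Arcs in $\RR$-trees are always nondegenerate. A minimal isometric action of $G$ on an $\RR$-tree is a \emph{very small $(G,\cF)$-tree} if the members of $\cF$ are elliptic, tripod stabilizers are trivial, and nontrivial arc stabilizers are maximal cyclic and not conjugate into $\cF$. Limits of metric Grushko trees are very small~\cite{Hor17}.

A \emph{transverse covering} of an $\RR$-tree $T$ is a $G$-invariant family $\cY$ of nondegenerate closed subtrees such that distinct members share at most one point and every arc is covered by finitely many members. Its \emph{skeleton} has a vertex for each $Y\in\cY$ and for each point $p$ lying in at least two members, with an edge when $p\in Y$. The skeleton is a tree, and it is minimal if $T$ is~\cite[Section~4]{Gui04}.

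An \emph{arational surface tree} is obtained as follows. Write $G$ as a graph of groups with one vertex group $\pi_1(\Sigma)$, where $\Sigma$ is a compact connected hyperbolic surface, and one vertex group for each member of $\cF$. Each boundary component of $\Sigma$, except for a single one $c$, gives an edge joining $\pi_1(\Sigma)$ to one of the other vertices and carrying the corresponding boundary subgroup. There are no other edges. Let $\pi_1(\Sigma)$ act on the tree $Y$ dual to an arational measured foliation, let the other vertex groups act on points, and let $T$ be the resulting graph of actions.

The translates of $Y$ form a transverse covering of $T$. The nontrivial point stabilizers are the conjugates of the members of $\cF$ and of $\langle c\rangle$. The subtree $Y$ is indecomposable, and every indecomposable subtree lies in a member of the covering~\cite[Proposition~1.25, Lemma~1.18]{Gui08}. Consequently, \emph{every homothety of $T$ which normalizes $G$ permutes the translates of $Y$}.

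\begin{theo}[Horbez]\label{T:Hor}
Let $T$ be a nontrivial very small $(G,\cF)$-tree with dense orbits.

$(1)$ Arc stabilizers are trivial, and there are finitely many orbits of directions at branch points.

$(2)$ If a fully irreducible element of $\Out(G,\cF)$ fixes the homothety class of $T$, then either the conjugacy class of every nontrivial point stabilizer is in $\cF$, or $T$ is an arational surface tree.
\end{theo}

Assertion $(1)$ is in~\cite[Section~4]{Hor17}. Assertion $(2)$ combines two results of~\cite[Section~4]{Hor14}, due to Reynolds~\cite{Rey} for free groups (see also~\cite{GH19,GH22}). First, a tree which is not arational has a canonical nonempty finite set of conjugacy classes of proper nonperipheral free factors, so $T$ is arational. Second, an arational tree is relatively free or is an arational surface tree.

\section{The sporadic case}\label{S:spor}

When $G$ has trivial centre, we identify it with its group of inner automorphisms. The following criterion will be applied to three different trees.

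\begin{lem}\label{L:glue}
Let $G$ be any group with trivial centre, let $\phi,\psi\in\Out(G)$ and let $k\geq1$. Suppose that the preimage $E$ of $\langle\phi,\psi\rangle$ in $\Aut(G)$ acts without inversion on a simplicial tree with at least one edge. Suppose given, for every edge $e$, representatives $\Phi_e,\Psi_e\in E_e$ of $\phi,\psi$ with $\Phi_e^k=\Psi_e^k$. Put $s_e=\Psi_e\Phi_e^{-1}$, and assume that $s_{ge}=gs_eg^{-1}$ for all $g\in G$. Assume that every vertex $v$ satisfies one of the following:

$(a)$ the element $s_e$ is the same for all edges $e$ at $v$;

$(b)$ the image $O_v$ of $E_v$ in $\Out(G_v)$ is such that $\Hol(O_v)$ is an $R$-group.

\noindent Then $\phi=\psi$.
\end{lem}

\begin{proof}
We show that $(b)$ implies $(a)$. Let $e,e'$ be edges at $v$. The restrictions of $\Phi_e$ and $\Psi_e$ to $G_v$ have the same $k$-th power in $\widetilde O_v$, so they are equal to a common automorphism $\alpha$. Thus $s_e$ centralizes $G_v$.

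Write $\Phi_{e'}=a\Phi_e$ and $\Psi_{e'}=b\Psi_e$ with $a,b\in G_v$. Taking $k$-th powers gives
\[a\,\alpha(a)\cdots\alpha^{k-1}(a)=b\,\alpha(b)\cdots\alpha^{k-1}(b).\]
This says that $(a,\alpha)^k=(b,\alpha)^k$ in $\Hol(O_v)$. Hence $a=b$ and $s_{e'}=as_ea^{-1}=s_e$.

By connectedness, $s_e$ does not depend on $e$. It therefore commutes with $G$, so it is the identity automorphism.
\end{proof}

\begin{lem}\label{L:sporroot}
Let $\cF$ be sporadic and let $H=\langle\phi,\psi\rangle\subseteq\Out(G,\cF)$ be neat, with $\phi^k=\psi^k$. If $\Hol(H|_A)$ is an $R$-group for every $[A]\in\cF$, then $\phi=\psi$.
\end{lem}

\begin{proof}
The preimage $E$ of $H$ acts on the Bass--Serre tree of $\cF$, and it acts trivially on the quotient graph by Lemma~\ref{L:graph}. Each edge stabilizer $E_e$ thus maps isomorphically onto $H$. Apply Lemma~\ref{L:glue} to the representatives of $\phi$ and $\psi$ in $E_e$.
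\end{proof}

We now introduce the properties of a single automorphism that will be carried through the induction.

\begin{defi}
An element $\phi\in\Out(G,\cG)$, with mapping torus $M$, is \emph{aperiodic} if the following hold.

$(A1)$ The group $M$ is an $R$-group.

$(A2)$ If a nontrivial nonperipheral subgroup of $G$ is centralized by an element of $M$ of nonzero degree, then it is centralized by an element of degree one.

$(A3)$ If $B$ is a free factor of $(G,\cG)$ and $[B]$ is $\phi$-periodic, then $\phi$ fixes $[B]$ and the normalizer $N_M(B)$ is root-closed in $M$.
\end{defi}

In $(A3)$ we have $N_M(B)\cap G=B$. The class $[B]$ is periodic when $N_M(B)$ contains an element of nonzero degree, and fixed when it contains one of degree one.

\begin{lem}\label{L:sporaper}
Let $\phi\in\Out(G,\cG)$ be neat and preserve a sporadic free factor system $\cF$. If $\phi|_A\in\Out(A,\cG|_A)$ is aperiodic for every $[A]\in\cF$, then $\phi$ is aperiodic.
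\end{lem}

\begin{proof}
The group $M$ acts on the Bass--Serre tree $S$ of $\cF$, and it acts trivially on $G\backslash S$. The stabilizer of an edge $e$ is generated by an element $t_e$ of degree one. The stabilizer $M_v$ of a vertex is the $R$-group $M(\phi|_{G_v})$.

Suppose that $x$ fixes $v$ and that $x^k$ fixes an edge $e$ at $v$. Then $x^k=(t_e^{\deg x})^k$ in $M_v$, so $x$ fixes $e$. It follows that $x$ and $x^k$ always have the same fixed set. In particular, each $M_v$ is root-closed in $M$.

\medskip
\noindent\textbf{Property $(A1)$.} Let $x^k=y^k$. If $x$ and $y$ are elliptic, they lie in a common $M_v$, so they are equal. Otherwise they act by the same translation on a common axis. Then $xy^{-1}\in G$ fixes an edge and is trivial.

\medskip
\noindent\textbf{Property $(A2)$.} Let $x$ have nonzero degree and centralize a nontrivial nonperipheral subgroup $B$. If $B$ fixes a vertex $v$, this vertex is unique. So $x\in M_v$, and we use $(A2)$ in $M_v$.

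Otherwise $B$ contains a hyperbolic element $b$, and $x$ acts on its axis by a translation. If this translation is nontrivial, then $B$ acts faithfully by translations on the axis of $x$, so $B$ is abelian. In that case we replace $x$ by an element $x^ib^j$, with $i\neq0$, which fixes the axis. We may thus assume that $x$ is a nonzero power of some $t_e$. By $(A1)$, the element $t_e$ centralizes $B$.

\medskip
\noindent\textbf{Property $(A3)$.} Let $[B]$ be periodic and put $D=N_M(B)$. If $B$ fixes a vertex $v$, then $D\subseteq M_v$. We conclude by $(A3)$ in $M_v$, since $M_v$ is root-closed.

Otherwise $D$ acts on $S_B$. As $B\backslash S_B$ is finite, there is $k\geq1$ such that $t_e^k\in D$ for every edge $e$ of $S_B$.

\smallskip
\noindent\emph{Claim. Let $v$ be a vertex of $S_B$. If $x,y\in M_v$ have the same degree and $x^j,y^j\in D$ for some $j\geq1$, then $xy^{-1}\in B$.}

\smallskip
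Let $B_v=B\cap G_v$. If $B_v$ is trivial, then $x^j=y^j$, so $x=y$. Otherwise $B_v$ is a free factor of $G_v$ normalized by $D\cap M_v$. This last group contains some $t_e^k$, so the class of $B_v$ in $G_v$ is periodic. By $(A3)$ in $M_v$, both $x$ and $y$ normalize $B_v$. Hence $xy^{-1}\in B_v$, which proves the claim.

\smallskip
By the claim and connectedness, $t_et_{e'}^{-1}\in B$ for all edges $e,e'$ of $S_B$. Taking $e'=be$ with $b\in B$ gives $t_eBt_e^{-1}\subseteq B$. Equality holds because $t_e^k\in D$. So $t_e\in D$, and $[B]$ is fixed.

Finally, let $x^j\in D$. If $x$ is elliptic, then $x^j$ fixes a vertex $v$ of $S_B$, and so does $x$. The claim, applied with $y=t_e^{\deg x}$ for an edge $e\subseteq S_B$ at $v$, gives $x\in D$. If $x$ is hyperbolic, write $x=gy$ with $g\in G$ and $y\in D$. The axis of $x$ lies in $S_B$ and in $xS_B=gS_B$. By~\eqref{E:inter}, the group $B\cap gBg^{-1}$ is nontrivial. Thus $g\in B$ and $x\in D$.
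\end{proof}

\section{The nonsporadic case}\label{S:nonspor}

Throughout this section, $\phi\in\Out(G,\cG)$ is neat and $\cF$ is a maximal proper $\phi$-invariant free factor system. We assume that $\cF$ is nonsporadic and that $M(\phi|_A)$ is an $R$-group for every $[A]\in\cF$. In particular $G$ is torsion free. By Lemma~\ref{L:restr}, these assumptions also hold with $\cF$ in place of $\cG$.

Let $\Phi$ and $f\colon S\to S$ be as in Theorem~\ref{T:tt}, and write $M=G\rtimes_\Phi\langle t\rangle$. Let $\lambda$ be the Perron--Frobenius eigenvalue of the transition matrix. We give $S$ a metric for which $f$ stretches every edge uniformly by $\lambda$.

\begin{lem}\label{L:prim}
We have $\lambda>1$, and the transition matrix of $f$ is primitive.
\end{lem}

\begin{proof}
Let $X=G\backslash S$ and let $P$ be its set of vertices with nontrivial group. The map induced by $f$ fixes $P$ pointwise, and $P$ contains all vertices of valence one.

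If $\lambda=1$, then $f$ is an automorphism of $S$ which permutes the edges of $X$ transitively. As in Lemma~\ref{L:graph}, it acts on $X$ as the identity or as a rotation of a circle. If $X$ is a circle then $P\neq\varnothing$, so the action is trivial in both cases. Thus $X$ has a single edge, which is impossible since $\cF$ is nonsporadic.

Let $d$ be the period of the transition matrix. The edges of $X$ are partitioned into subgraphs $X_j$, for $j\in\ZZ/d\ZZ$, with $f(X_j)\subseteq X_{j+1}$. The subspaces $H_1(X_j\cup P,P;\QQ)$ of $H_1(X,P;\QQ)$ are independent, and the isomorphism $f_*$ permutes them cyclically. They are nonzero. Indeed, otherwise $X_j$ would be a forest with at most one point of $P$ in each component. The components of its preimage in $S$ would then have bounded diameter, contradicting $\lambda>1$.

Now $H_1(X,P;\QQ)$ contains $V(G,\cF)$, and $f_*$ acts trivially on the quotient. So $f_*$ is neat, and $d=1$ by Lemma~\ref{L:neat}.
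\end{proof}

An \emph{$n$-tile} is a segment $f^n(e)$, where $e$ is an edge of $S$. By primitivity, any given tile has a translate in every sufficiently long subsegment of a tile. If $g$ is hyperbolic in $S$ and moves a vertex by $L$ edges, then for every $n\geq 0$:
\begin{equation}\label{E:axis}
\begin{array}{c}\text{some fundamental domain of the axis of $\Phi^n(g)$ is a concatenation}\\ \text{of at most $L$ subsegments of $n$-tiles.}\end{array}
\end{equation}

Let $T$ be the metric quotient of $S$ for the pseudometric $\lim\lambda^{-n}d(f^nx,f^ny)$, and let $\pi\colon S\to T$ be the projection. This is the usual \emph{attracting tree} (see~\cite{GJLL}). The map $\pi$ is isometric on tiles, and translation lengths satisfy
\[\|g\|_T=\lim_{n\to\infty}\lambda^{-n}\|\Phi^n(g)\|_S .\]
The action of $G$ extends to $M$, where $t$ acts as the homothety of ratio $\lambda$ induced by $f$. Every arc of $T$ is covered by finitely many arcs $\pi(e)$. Primitivity therefore gives, for every arc $I\subseteq T$ and all large $n$:
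\begin{equation}\label{E:mix}
t^nI\text{ contains three disjoint $G$-translates of $\pi(e)$, for every edge $e$ of $S$.}
\end{equation}
In particular, every orbit meets every arc and $T$ has no terminal point. So $T$ is minimal with dense orbits. It is a limit of Grushko trees, and its arc stabilizers in $G$ are trivial by Theorem~\ref{T:Hor}. Hence a subgroup of $G$ with no hyperbolic element fixes a point of $T$.

The next two lemmas adapt arguments of Bestvina, Feighn and Handel~\cite{BFH}.

\begin{lem}\label{L:centr}
If $\tau\in\Out(G,\cF)$ commutes with $\phi^k$ for some $k\geq1$, then $\tau$ fixes the homothety class of $T$.
\end{lem}

\begin{proof}
Let $\Theta\in\tau$, and let $h\colon S\to S$ be a piecewise linear map with $h(gx)=\Theta(g)h(x)$. For a segment $\gamma$, let $|\gamma|$ be its length and let $|\gamma|_h$ be the distance between the images of its endpoints. The map $h$ is a quasi-isometry of a tree. So there is $C$ such that, whenever $\gamma$ is cut into $q$ subsegments $\gamma_i$,
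\[\Big|\,|\gamma|_h-\sum_i|\gamma_i|_h\Big|\leq Cq .\]

Fix $j$. A subsegment $\gamma$ of a tile consists of two end pieces of bounded length and $O(\lambda^{-j}|\gamma|)$ $j$-tiles. By the Perron--Frobenius theorem, the frequencies of the finitely many orbits of $j$-tiles in $\gamma$ converge as $|\gamma|\to\infty$. Thus the upper and lower limits of $|\gamma|_h/|\gamma|$ differ by $O(\lambda^{-j})$. Since $j$ is arbitrary, this ratio has a limit $\kappa$.

If $\gamma$ is a fundamental domain of the axis of an element $g'$, then $\|\Theta(g')\|_S$ differs from $|\gamma|_h$ by at most $C$. By~\eqref{E:axis}, for every $g\in G$ we get
\[\|\Theta\Phi^n(g)\|_S=\kappa\|\Phi^n(g)\|_S+o(\lambda^n).\]
When $k$ divides $n$, the left side equals $\|\Phi^n\Theta(g)\|_S$. Hence $\|\Theta(g)\|_T=\kappa\|g\|_T$ for all $g$. Necessarily $\kappa>0$, and $T$ is determined by its length function~\cite{CM}.
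\end{proof}

\begin{lem}\label{L:carry}
There is a free factor $B_0$ of $(G,\cG)$, not elliptic in $S$, such that $\phi$ fixes $[B_0]$ and the following holds. If $B$ is a free factor of $(G,\cG)$ with $[B]$ periodic, then $B$ fixes a point of $T$ or contains a conjugate of $B_0$.
\end{lem}

\begin{proof}
Call a free factor $B$ a \emph{carrier} if it is not elliptic in $S$ and $S_B$ contains arbitrarily long subsegments of tiles. Equivalently, $S_B$ contains a translate of every tile. It is enough to find such subsegments in a bounded neighbourhood of $S_B$. The group $G$ is a carrier. If $B$ is a carrier, so is $\Phi(B)$, because $f(S_B)$ lies in a bounded neighbourhood of $S_{\Phi(B)}$.

Let $B,B'$ be carriers. The elements $g$ for which $S_B\cap gS_{B'}$ contains an edge form finitely many double cosets $BgB'$. So, for one of them, this intersection contains arbitrarily long tiles. By~\eqref{E:inter}, the group $B\cap gB'g^{-1}$ is a carrier.

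Let $B_0$ be a carrier of least complexity. By the previous paragraph, every carrier contains a conjugate of $B_0$. Applying this to $\Phi(B_0)$ shows that $[B_0]$ is fixed.

Finally, suppose that $[B]$ is periodic and that $g\in B$ is hyperbolic in $T$. Then $\|\Phi^n(g)\|_S\to\infty$, and $\Phi^n(g)$ is conjugate into $B$ for infinitely many $n$. By~\eqref{E:axis}, $B$ is a carrier.
\end{proof}

\begin{prop}\label{P:points}
The conjugacy classes of nontrivial point stabilizers of $G$ in $T$ are the members of $\cF$ and at most one other class. If this other class exists, it is the class of an infinite cyclic group $\langle c\rangle$, and $\phi$ fixes the conjugacy class of the element $c$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{L:carry} with $\cF$ in place of $\cG$. The system $\cF\vee B_0$ is invariant and larger than $\cF$, so $B_0=G$. Let $\cF'\geq\cF$ be a maximal proper $\phi$-periodic free factor system. By the lemma its members are elliptic in $T$, so $T$ is a very small $(G,\cF')$-tree.

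Choose $k\geq 1$ with $\phi^k\in\Out(G,\cF')$. If $\cF'$ were sporadic, its Bass--Serre tree would be $\phi^k$-invariant and would have an equivariant Lipschitz map to $T$. Then $\|\Phi^{kn}(g)\|_T=\lambda^{kn}\|g\|_T$ would be bounded in $n$ for every $g$, which is absurd. So $\cF'$ is nonsporadic. By maximality $\phi^k$ is fully irreducible relative to $\cF'$, and Theorem~\ref{T:Hor}$(2)$ applies.

If $\cF'$ is the set of all classes of nontrivial point stabilizers, then it is $\phi$-invariant. Hence $\cF'=\cF$ and we are done. We may therefore assume that $T$ is an arational surface tree relative to $\cF'$, with data $\Sigma$, $Y$ and $c$.

The group $M$ permutes the translates of $Y$ and the points of $T$ with nontrivial stabilizer in $G$. So it acts on their incidence graph $U$. This graph is the Bass--Serre tree of the graph of groups defining $T$, with a terminal vertex added for $\langle c\rangle$. The edges of $G\backslash U$ correspond to the boundary components of $\Sigma$.

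Consider the $\phi$-orbit of the added vertex in $G\backslash U$. Each vertex in this orbit has valence one, and its group is a boundary subgroup containing no nontrivial element conjugate into $\cF$. Call these boundary components $c_1=c,c_2,\dots,c_b$, and call the others $a_1,\dots,a_q$. The members of $\cF'$ outside this orbit form a proper invariant free factor system which is $\geq\cF$, hence equal to $\cF$. Remove the orbit from $G\backslash U$ to get a graph $X'$. All vertices of $X'$ are fixed by $\phi$, so $\phi$ acts trivially on $X'$ by Lemma~\ref{L:graph}.

An element of degree one stabilizing $Y$ induces an automorphism of $\pi_1(\Sigma)$ which permutes the classes of boundary subgroups. It is therefore induced by a homeomorphism $h$ of $\Sigma$. This homeomorphism permutes the $c_j$ transitively and preserves each $a_i$. It also preserves the orientation of $a_i$. Indeed, an element of degree one fixing the corresponding edge of $U$ normalizes $\langle a_i\rangle$ inside one of the $R$-groups $M(\phi|_A)$, so it centralizes $a_i$.

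Let $\overline\Sigma$ be obtained by capping the $a_i$ with discs. The quotient of $G$ by the normal closure of $\cF$ is $\pi_1(\overline\Sigma)\ast\pi_1(X')$. Thus $H_1(\overline\Sigma;\QQ)$ is an invariant subspace of $V(G,\cF)$, and $h$ acts neatly on it. The homology class $[c_1]$ is periodic, hence fixed. It remains to show that $h$ preserves the oriented curve $c_1$, since this also gives $b=1$.

If $\Sigma$ is nonorientable, the classes $[c_j]$ are linearly independent and we are done. Suppose that $\Sigma$ is oriented, and give the $c_j$ the boundary orientation. The only linear relation between their classes is $\sum[c_j]=0$. So it suffices to show that $h$ preserves the orientation of $\Sigma$. This is clear if $q\geq1$. Suppose that $q=0$ and that $h$ reverses orientation. If $\Sigma$ has positive genus, then $h$ negates the intersection form of the capped surface. It then has eigenvalues $\mu$ and $-\mu^{-1}$, contradicting neatness. If $\Sigma$ has genus zero, then $b\geq3$, and $[c_1]=h_*[c_1]=-[c_j]$ is impossible.
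\end{proof}

\section{Proof of Theorem~\ref{T:free}}\label{S:proof}

\begin{prop}\label{P:aper}
Let $\phi\in\Out(G,\cG)$ be neat. If $M(\phi|_{G_i})$ is an $R$-group for every $i$, then $\phi$ is aperiodic.
\end{prop}

\begin{proof}
We use induction on the complexity. The statement is clear if $G$ is peripheral. If $G$ is cyclic and not peripheral, then $\phi$ is trivial and it is clear as well. Otherwise let $\cF$ be a maximal proper invariant free factor system. By Lemma~\ref{L:restr} and induction, $\phi|_A$ is aperiodic for every $[A]\in\cF$. By Lemma~\ref{L:sporaper} we may assume that $\cF$ is nonsporadic, and we use the notation of Section~\ref{S:nonspor}.

The torsion free group $M$ acts on the metric completion $\overline T$. A nontrivial element of $M$ is either a hyperbolic element of $G$ or has exactly one fixed point in $\overline T$. In degree zero this holds because arc stabilizers are trivial, and in nonzero degree it is the contraction principle. Therefore every point stabilizer $M_p$ is root-closed in $M$.

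Points of $\overline T\setminus T$ have trivial stabilizer in $G$. By Proposition~\ref{P:points}, there are three possibilities for $p\in\overline T$:
\begin{itemize}
\item $G_p$ is trivial and $M_p$ is cyclic;
\item $[G_p]\in\cF$ and $M_p=M(\phi|_{G_p})$;
\item $G_p$ is cyclic, and $M_p\simeq\ZZ^2$ contains an element of degree one.
\end{itemize}

Let $x^k=y^k\neq1$. If $x$ is a hyperbolic element of $G$, then $xy^{-1}$ fixes its axis and is trivial. Otherwise $x$ and $y$ lie in a common $M_p$, which is an $R$-group. This proves $(A1)$.

An element of nonzero degree has a unique fixed point $p$, and any subgroup of $G$ which it centralizes lies in $G_p$. So $(A2)$ follows from the list above.

For $(A3)$, let $[B]$ be periodic. If $B$ fixes a point $p$, then $N_M(B)\subseteq M_p$. We conclude from the list, since $M_p$ is root-closed. Otherwise $B$ contains a conjugate of the factor $B_0$ of Lemma~\ref{L:carry}. Then $B$ is a free factor of $(G,\cG\vee B_0)$, which has smaller complexity. The system $\cG\vee B_0$ is invariant, and $\phi$ satisfies the hypotheses relative to it, by Lemma~\ref{L:restr} and $(A1)$. Induction gives $(A3)$.
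\end{proof}

The next theorem is slightly more general than the sufficiency in Theorem~\ref{T:free}.

\begin{theo}\label{T:neat}
Suppose that $G$ is not peripheral. Let $\Gamma\subseteq\Out(G,\cG)$ be a neat subgroup such that $\Hol(\Gamma|_{G_i})$ is an $R$-group for every $i$. Then $\Gamma$ and $\Hol(\Gamma)$ are $R$-groups.
\end{theo}

\begin{proof}
We use induction on the complexity. If $G$ is cyclic then $\Gamma$ is trivial, so we may assume that $G$ is not cyclic. Every element of $\Gamma$ is aperiodic, by Lemma~\ref{L:hol} and Proposition~\ref{P:aper}. By Lemma~\ref{L:hol} again, it suffices to show that $\Gamma$ is an $R$-group.

Let $\phi,\psi\in\Gamma$ satisfy $\phi^k=\psi^k$. Put $H=\langle\phi,\psi\rangle$ and let $E$ be its preimage in $\Aut(G)$. Let $\cF$ be a maximal proper $\phi$-invariant free factor system. Its members are $\psi$-periodic, so $H\subseteq\Out(G,\cF)$ by $(A3)$. For $[A]\in\cF$, the group $\Hol(H|_A)$ is an $R$-group, by hypothesis if $A$ is peripheral and by induction otherwise. If $\cF$ is sporadic, Lemma~\ref{L:sporroot} gives $\phi=\psi$.

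Assume that $\cF$ is nonsporadic, and use the notation of Section~\ref{S:nonspor}. Since $\phi^k$ is central in $H$, Lemma~\ref{L:centr} shows that the action of $G$ on $T$ extends to an action of $E$ by homotheties, with $\Phi$ acting as $t$. Let $H_0$ be the kernel of the homomorphism $H\to\RR_{>0}$ given by the ratio. It contains $\sigma=\psi\phi^{-1}$. The pointwise stabilizer in $E$ of an arc meets $G$ trivially, so it injects into $H_0$.

\medskip
\noindent\textbf{Step 1.} \emph{For every edge $e$ of $S$, the pointwise stabilizer of $\pi(e)$ maps onto $H_0$.}

\smallskip
Let $\tau\in H_0$. The tree $T$ is not a line, since $G$ acts faithfully on it and contains a nonabelian free group. By Theorem~\ref{T:Hor}$(1)$, some power $\tau^j$ with $j\geq1$ has a representative $s$ fixing a branch point and a direction at that point. Being an isometry, $s$ fixes an arc $I$.

Let $B$ be the centralizer of $s$ in $G$, and let $I'\subseteq I$ be any arc. By~\eqref{E:mix}, some $g\in G$ sends a subarc of $I'$ to a disjoint subarc of $I'$, preserving orientation. So $0<\|g\|_T\leq|I'|$. The representatives $s$ and $gsg^{-1}$ of $\tau^j$ fix a common arc, so they are equal and $g\in B$. Thus $B$ contains hyperbolic elements of arbitrarily small translation length. In particular $B$ is neither peripheral nor cyclic, so its centralizer in the free product $G$ is trivial.

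By $(A2)$ for $\tau$, some representative $s'$ of $\tau$ centralizes $B$. Then $(s')^js^{-1}\in G$ centralizes $B$, so $(s')^j=s$. The isometry $s'$ acts by a translation on the axis of a hyperbolic element of $B$. This translation is trivial, because $s$ is elliptic. Hence $s'$ fixes an arc $J$.

For every $n$, the automorphism $\Phi^{kn}s'\Phi^{-kn}$ represents $\tau$ and fixes $t^{kn}J$. By~\eqref{E:mix}, for $n$ large one of its $G$-conjugates fixes $\pi(e)$.

\medskip
\noindent\textbf{Step 2.} \emph{Construction of an invariant splitting.}

\smallskip
Let $\cY$ be the family of nondegenerate subtrees of $T$ which are the fixed set of a subgroup of $E$ mapping isomorphically onto $H_0$. For $Y\in\cY$, this subgroup $W_Y$ is the pointwise stabilizer of every arc of $Y$. So distinct members of $\cY$ share at most one point. By Step~1, each $\pi(e)$ lies in a member of $\cY$. Thus $\cY$ is an $E$-invariant transverse covering.

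It consists of a single $G$-orbit. Indeed, for $Y,Y'\in\cY$ and $n$ large, both $t^nY$ and $t^nY'$ contain a translate of $\pi(e)$. They are thus $G$-translates of each other, and so are $Y$ and $Y'$.

If $\cY=\{T\}$, then $W_T$ is normal in $E$ and meets $G$ trivially. It then commutes with $G$ and is trivial, so $\sigma=1$. We may therefore assume that the skeleton $U$ of $\cY$ has an edge. The tree $U$ is minimal and the $G_i$ are elliptic in it, so $G\backslash U$ is finite.

The group $H$ fixes the vertex of $G\backslash U$ given by $\cY$. Any other vertex of valence one comes from a point $p\in T$ with $G_p\neq1$, since $p$ has valence at least two in $U$. By Proposition~\ref{P:points}, $H$ fixes the orbit of such a point. By Lemma~\ref{L:graph}, $H$ acts trivially on $G\backslash U$.

\medskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

\smallskip
Let $\epsilon=(Y,p)$ be an edge of $U$. Choose a representative $\Phi_\epsilon\in E_\epsilon$ of $\phi$. Let $s_\epsilon\in W_Y$ represent $\sigma$, and put $\Psi_\epsilon=s_\epsilon\Phi_\epsilon$. Since $\Phi_\epsilon$ normalizes $W_Y$, we have
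\[\Psi_\epsilon^k\Phi_\epsilon^{-k}\in W_Y\cap G=\{1\}.\]
The family $(s_\epsilon)$ is equivariant, and the vertices $Y$ satisfy condition $(a)$ of Lemma~\ref{L:glue}.

A vertex $p$ satisfies condition $(b)$ if $G_p$ is trivial or $[G_p]\in\cF$. In the remaining case $G_p$ is infinite cyclic. Each element of $E_p$ then centralizes $G_p$, by $(A1)$ for its outer class, so $(b)$ holds again. Lemma~\ref{L:glue} gives $\phi=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
The group $\IA(G,\cO,m)$ is neat by Lemma~\ref{L:neat}. So Theorem~\ref{T:neat} gives sufficiency and the last assertion.

For necessity, we embed $\Hol(O_i)$ in $\IA(G,\cO,m)$. Let $(a,\alpha)\in\Hol(O_i)$ act on $G_i$ by $\alpha$. If $N\geq1$, let it send one basis element $x$ of $F_N$ to $xa$. If $N=0$, let it act on one other factor $G_j$ by $y\mapsto a^{-1}ya$. In both cases, let it fix the remaining factors and basis elements. This defines an injective homomorphism to $\Aut(G)$.

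Suppose that the image of $(a,\alpha)$ is $\ad_g$. Then $g$ normalizes $G_i$, so $g\in G_i$. In the first case $gxg^{-1}=xa$, and in the second case $g$ normalizes a third factor. Either way $g=1$.
\end{proof}

\section{Relatively hyperbolic groups}\label{S:rel}

We begin with a version of the results of Section~\ref{S:spor} for trees with nontrivial edge stabilizers.

\begin{lem}\label{L:jsj}
Let $G$ have trivial centre. Let $U$ be a bipartite $G$-tree with at least one edge and with vertex set $V_0\sqcup V_1$. Let $\Gamma\subseteq\Out(G)$ be a subgroup whose preimage in $\Aut(G)$ acts on $U$, extending the action of $G$, and acts trivially on $G\backslash U$. Assume the following.

$(1)$ For $v\in V_1$, the group $\Hol(\Gamma|_{G_v})$ is an $R$-group.

$(2)$ For $w\in V_0$, the group $G_w$ is an $R$-group with trivial centre. The stabilizers of the edges at $w$ are nontrivial and have pairwise trivial intersections.

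$(3)$ For $w\in V_0$, either $\Gamma|_{G_w}$ is trivial, or $G_w$ is free of finite rank, the stabilizers of the edges at $w$ are cyclic and $\Gamma|_{G_w}$ is neat.

\noindent Then $\Gamma$ and $\Hol(\Gamma)$ are $R$-groups.
\end{lem}

\begin{proof}
Let $\phi^k=\psi^k$ in $\Gamma$, and let $E$ be the preimage of $\langle\phi,\psi\rangle$. For $w\in V_0$ we have $\phi|_{G_w}=\psi|_{G_w}$, by $(3)$ and Theorem~\ref{T:neat}. So the centralizer $W_w$ of $G_w$ in $E_w$ contains a representative of $\psi\phi^{-1}$. The group $W_w$ is normal in $E_w$ and meets $G$ trivially. It fixes every edge at $w$, since these edges have distinct stabilizers in $G_w$. Lemma~\ref{L:glue} now applies exactly as in Step~3 above, and $\phi=\psi$.

By Lemma~\ref{L:hol}, it remains to show that $M=M(\phi)$ is an $R$-group for $\phi\in\Gamma$. Its vertex stabilizers are $R$-groups, by $(1)$, $(2)$, $(3)$ and Proposition~\ref{P:aper}. Let $e\neq e'$ be edges at $w\in V_0$. We claim that:

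$(i)$ $M_e$ is root-closed in $M_w$;

$(ii)$ $M_e\cap M_{e'}$ is trivial or generated by an element of degree one.

\noindent By $(2)$, the group $M_e$ is the normalizer of $G_e$ in $M_w$, and $G_e$ is malnormal in $G_w$. If $\phi|_{G_w}$ is trivial, then $M_w=G_w\times\ZZ$ and $M_e=G_e\times\ZZ$, and both claims follow. Otherwise $G_e$ is cyclic, so $M_e$ is its centralizer in the $R$-group $M_w$, which gives $(i)$. The group $M_e\cap M_{e'}$ is then the centralizer of $\langle G_e,G_{e'}\rangle$ in $M_w$. It meets $G$ trivially, so $(A2)$ gives $(ii)$.

Now let $x^k=y^k$ in $M$. If $x$ is hyperbolic in $U$, then $xy^{-1}\in G$ fixes a line and is trivial by $(2)$. If $x$ and $y$ fix a common vertex, they are equal.

Otherwise, let $[v,v']$ be the shortest segment from the fixed set of $x$ to that of $y$. It is fixed by $x^k\neq1$. By $(i)$, both $v$ and $v'$ lie in $V_1$, so the segment has at least two edges. Let $e,e'$ be the first two. By $(ii)$, we have $x^k=(u^{\deg x})^k$ for some $u\in M_e$. As $M_v$ is an $R$-group, $x=u^{\deg x}$ fixes $e$, a contradiction.
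\end{proof}

For orientable surfaces, the statement about $\Gamma$ in the next lemma is due to Bonatti and Paris~\cite{BP}.

\begin{lem}\label{L:surface}
Let $G$ be the fundamental group of a closed hyperbolic surface $\Sigma$. There is a finite index subgroup $\Gamma\subseteq\Out(G)$ such that $\Gamma$ and $\Hol(\Gamma)$ are $R$-groups.
\end{lem}

\begin{proof}
Let $\widehat\Sigma$ be $\Sigma$ if $\Sigma$ is orientable, and its orientation cover otherwise. Let $\Gamma$ consist of the mapping classes having a lift which acts trivially on $H_1(\widehat\Sigma;\ZZ/3\ZZ)$. Taking this lift embeds $\Gamma$ in the level $3$ mapping class group of $\widehat\Sigma$. That group is torsion free. If one of its elements preserves a multicurve, then it preserves each curve, with its orientation and its sides~\cite[Chapter~1]{Iva}.

Let $\phi^k=\psi^k$ in $\Gamma$ and put $H=\langle\phi,\psi\rangle$. By Lemma~\ref{L:hol}, it suffices to show that $\phi=\psi$ and that $M(\phi)$ is an $R$-group. This is clear if $\phi=1$.

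Suppose that the lift of $\phi$ is pseudo-Anosov. The centralizer of $\phi^k$ is virtually cyclic, so $H$ is cyclic and $\phi=\psi$. If $x^k=y^k$ has nonzero degree in $M(\phi)$, then $xy^{-1}\in G$ commutes with $x^k$. It is trivial because $\phi$ has no nontrivial periodic conjugacy class. In degree zero, we use that $G$ is an $R$-group.

In the remaining case, the canonical reduction system of the lift of $\phi^k$ descends to a nonempty $H$-invariant geodesic multicurve in $\Sigma$. Let $V_1$ be the set of its lifts to $\mathbb H^2$, let $V_0$ be the set of complementary regions, and let $U$ be the adjacency tree. The group $H$ acts trivially on $G\backslash U$ and on the cyclic groups $G_v$ for $v\in V_1$. For a complementary subsurface $\Sigma_w$, the kernel of $H_1(\Sigma_w;\QQ)\to H_1(\Sigma;\QQ)$ lies in the span of the boundary classes, which $H$ fixes. The action on $H_1(\Sigma;\QQ)$ is neat, as this is a quotient of $H_1(\widehat\Sigma;\QQ)$. So $H|_{G_w}$ is neat, and Lemma~\ref{L:jsj} applies to $H$.
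\end{proof}

Let $(G,\cP)$ be as in Theorem~\ref{T:rel}. A subgroup is \emph{elementary} if it is cyclic or parabolic. Every nontrivial element lies in a unique maximal elementary subgroup, which is malnormal~\cite{Osi}. Hence nonelementary subgroups have trivial centre, and $G$ is an $R$-group if the members of $\cP$ are.

\begin{theo}[{Guirardel--Levitt \cite[Sections~3 and~4]{GL15}}]\label{T:GL}
Suppose that $G$ is nonelementary and freely indecomposable relative to $\cP$. There is an $\Out(G,\cP)$-invariant bipartite splitting $U$, possibly a point, with vertex set $V_0\sqcup V_1$ and nontrivial edge stabilizers, satisfying the following. The stabilizers of the vertices in $V_1$ are pairwise distinct maximal elementary subgroups. For $w\in V_0$, the group $G_w$ is nonelementary and one of the following holds:

$(1)$ the image of $\Out(G,\cP)\cap\Out^0(U)$ in $\Out(G_w)$ is finite;

$(2)$ $G_w$ is the fundamental group of a compact hyperbolic surface, and the stabilizers of the edges at $w$ lie in boundary subgroups.
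\end{theo}

\begin{proof}[Proof of Theorem~\ref{T:rel}]
The members of $\cP$ are $R$-groups, hence so is $G$. Suppose first that Theorem~\ref{T:GL} applies. If $U$ is a point, then $\Gamma$ is finite, or $G$ is free, or $G$ is a closed surface group. We take $\Gamma'$ trivial, use Theorem~\ref{T:neat}, or use Lemma~\ref{L:surface}, respectively.

If $U$ is not a point, choose a finite index subgroup $\Gamma'\subseteq\Gamma\cap\Out^0(U)$ as follows. It has trivial image in $\Out(G_v)$ for the cyclic vertex groups and for those of type $(1)$. It acts trivially on the homology modulo $3$ of the vertex groups of type $(2)$. Then Lemma~\ref{L:jsj} applies to $\Gamma'$.

In general, let $G=G_1\ast\dots\ast G_r\ast F_N$ be a Grushko decomposition relative to $\cP$. Each $G_i$ is either conjugate to a member of $\cP$, or satisfies the hypotheses of Theorem~\ref{T:GL} relative to the parabolic subgroups it contains. The group $\Gamma$ permutes the classes $[G_i]$. By the first part of the proof, it has a neat finite index subgroup $\Gamma'\subseteq\Out(G,\cG)$ such that every $\Hol(\Gamma'|_{G_i})$ is an $R$-group. If $G=G_1$ we are done. Otherwise we apply Theorem~\ref{T:neat}.

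For the last assertion, note that if $O$ is the level $3$ subgroup of $\GL_n(\ZZ)$, then $\Hol(O)\subseteq\GL_{n+1}(\ZZ)$ is neat, hence an $R$-group. This settles the case where $G$ is abelian. If $G$ is toral relatively hyperbolic and nonabelian, let $\cP$ represent its finitely many conjugacy classes of noncyclic maximal abelian subgroups. Then a finite index subgroup of $\Out(G)$ satisfies the hypothesis of the theorem.
\end{proof}

\section{Hyperbolic groups with torsion}\label{S:hyp}

Let $\cC$ be the class of groups having a finite index subgroup which maps to an $R$-group with virtually polycyclic kernel. It is closed under subgroups, finite products and finite index overgroups. It contains any group which maps to a member of $\cC$ with virtually polycyclic kernel. We write $Z(L)$ for the centre of $L$ and $Z_L(F)$ for a centralizer.

\begin{lem}\label{L:C}
A virtually torsion free group in $\cC$ is virtually an $R$-group.
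\end{lem}

\begin{proof}
We may assume that the group $\Gamma$ is torsion free and has a virtually polycyclic normal subgroup $K$ such that $\Gamma/K$ is an $R$-group. The group $\Aut(K)$ embeds in some $\GL_n(\ZZ)$ (see~\cite{Seg}), so it is virtually an $R$-group. Since $\Gamma/Z(K)$ embeds in $\Gamma/K\times\Aut(K)$, it is virtually an $R$-group too.

After passing to a finite index subgroup containing $Z(K)$, we may assume that $\Gamma/Z(K)$ is an $R$-group and that $\Gamma$ acts neatly on $Z(K)\simeq\ZZ^d$. If $x^k=y^k$, then $y=zx$ with $z\in Z(K)$. In additive notation, $(1+x+\dots+x^{k-1})z=0$. This operator is injective by neatness, so $z=0$.
\end{proof}

We say that a hyperbolic group is \emph{tame} if its quotient by some finite normal subgroup is virtually torsion free. One may always take the maximal finite normal subgroup, which is characteristic. Virtually cyclic groups are tame. Tameness is unchanged by passing to a finite index subgroup or overgroup, or to a quotient by a finite normal subgroup.

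\begin{lem}\label{L:tame}
Let $L$ be a hyperbolic group. If $L$ is virtually torsion free, then $\Aut(L)$ and $\Out(L)$ are virtually $R$-groups. If $L$ is tame, they belong to $\cC$.
\end{lem}

\begin{proof}
If $L$ is virtually cyclic, so are both groups. Otherwise, suppose that $L$ has a characteristic torsion free subgroup $L_0$ of finite index. Its centre is trivial. Let $\Delta\subseteq\Aut(L)$ be the finite index subgroup acting trivially on $L/L_0$. If $\alpha\in\Delta$ is the identity on $L_0$, then each $g^{-1}\alpha(g)$ lies in $Z(L_0)$, so $\alpha$ is trivial.

Thus $\Delta$ embeds in $\Aut(L_0)$ and $\Delta/L_0$ embeds in $\Out(L_0)$. Both are virtually $R$-groups by Theorem~\ref{T:rel}. The map $\Delta/L_0\to\Out(L)$ has finite kernel and an image of finite index. It is injective on torsion free subgroups, which proves the first assertion.

For the second, let $K$ be the maximal finite normal subgroup of $L$. As $L$ is finitely generated, the maps $\Aut(L)\to\Aut(L/K)$ and $\Out(L)\to\Out(L/K)$ have finite kernels.
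\end{proof}

We use two results of Levitt~\cite{Lev}. Let $U$ be a splitting of a finitely generated group $A$, and assume that $U$ is not a line. For an oriented edge $\epsilon$ from $x$ to $y$, put $C_\epsilon=Z_{A_x}(A_\epsilon)$. The \emph{twists} around $\epsilon$ define a homomorphism $C_\epsilon\to\Out^0(U)$. The image of $z$ has a representative which is the identity on $A_x$ and is conjugation by $z^{-1}$ on $A_y$.

\medskip
\noindent$(L1)$ \cite[Sections~2 and~3]{Lev} The kernel of this homomorphism is central in $C_\epsilon$. The images $\overline C_\epsilon$, indexed by the oriented edges of $A\backslash U$, are normal in $\Out^0(U)$ and commute pairwise. The kernel of $\Out^0(U)\to\prod_x\Out(A_x)$ is generated by bitwists. If every edge stabilizer is self-normalizing in one of the two adjacent vertex stabilizers, then all bitwists are twists, so this kernel is generated by the $\overline C_\epsilon$.

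\medskip
\noindent$(L2)$ \cite[Theorem~5.1]{Lev} Let $A$ be a one-ended hyperbolic group which is not virtually a surface group. A finite index subgroup of $\Out(A)$ maps to a finite product of outer automorphism groups of finitely generated virtually free groups, with finitely generated virtually abelian kernel.

\medskip
By $(L2)$ and Lemma~\ref{L:tame}, we have $\Out(A)\in\cC$ for every one-ended hyperbolic group $A$.

From now on, $G$ is a hyperbolic group such that $\Out(G)$ is virtually torsion free. A \emph{factor} of $G$ is a vertex stabilizer of a splitting of $G$ over finite groups. In particular, $G$ is a factor. Finite groups are elliptic in every tree, so a splitting of a factor over finite groups can be used to refine the splitting of $G$. Its vertex stabilizers are therefore factors again. Factors are quasiconvex, and so are centralizers and normalizers of finite subgroups in a hyperbolic group. All these groups are thus hyperbolic.

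\begin{lem}\label{L:twist}
Consider a one-edge splitting of a factor of $G$, an edge with finite stabilizer $F$, and the stabilizer $L$ of one of its endpoints. Suppose that $Z_L(F)$ is not virtually cyclic. Then $Z(L)Z(F)$ is finite, and $Z_L(F)/Z(L)Z(F)$ is virtually torsion free.
\end{lem}

\begin{proof}
The group $Z(L)Z(F)$ is central in the nonelementary hyperbolic group $Z_L(F)$, hence finite. View the edge in the refined splitting of $G$, and consider the twist homomorphism $Z_L(F)\to\Out(G)$. Its image is virtually torsion free, and this property passes to quotients by finite normal subgroups. So it suffices to show that the kernel lies in $Z(L)Z(F)$.

Let $L'$ be the stabilizer of the other endpoint. We have $L'\neq F$, by minimality for an amalgam, and because $L'$ is infinite for an HNN extension. Suppose that the representative of the twist by $z$ described above is $\ad_g$. Then $g$ centralizes the infinite group $L$, so it fixes the unique vertex fixed by $L$. Thus $g\in Z(L)$. The element $zg\in L$ centralizes $L'$, which fixes a unique vertex of the one-edge splitting. So $zg\in L\cap L'=F$, and $zg\in Z(F)$.
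\end{proof}

The next proof uses trees of cylinders over finite groups of least order, as in the work of Carette~\cite{Car} and of Guirardel and Levitt~\cite{GL11,GL15}.

\begin{prop}\label{P:factor}
For every factor $A$ of $G$, the group $\Out(A)$ belongs to $\cC$.
\end{prop}

\begin{proof}
Let $n(A)$ be the least order of a finite group over which $A$ splits nontrivially, with $n(A)=\infty$ if there is none. It takes finitely many values, and we use downward induction on it. The statement is already known if $A$ is virtually cyclic or one-ended. So assume that $A$ is nonelementary and that $n=n(A)$ is finite.

By accessibility~\cite{Dun}, there is a splitting $S$ of $A$ over groups of order $n$ whose vertex stabilizers satisfy $n(A_v)>n$. We may take it reduced: if $A_e=A_w$ for an endpoint $w$ of $e$, then the two endpoints of $e$ are in the same orbit. All such splittings have the same elliptic subgroups, so $\Aut(A)$ preserves the family of elliptic subgroups.

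A \emph{cylinder} is the fixed tree $Y$ of an edge stabilizer $F$. Its stabilizer is $N=N_A(F)$. For a vertex $v\in Y$ we write $N_v=N\cap A_v$. The \emph{tree of cylinders} $U$ has a vertex for each cylinder and for each vertex of $S$ lying in at least two cylinders, with edges given by incidence. It is minimal and $\Out(A)$-invariant~\cite{GL11}. It is not a line, since its edge stabilizers $N_v$ are quasiconvex and $A$ is nonelementary.

The group $N/F$ acts on $Y$ with trivial edge stabilizers. Two edges of $Y$ in the same $A$-orbit are in the same $N$-orbit. So $N/F$ is a free product of finitely many groups $N_v/F$ and a free group of finite rank.

\medskip
\noindent\emph{Claim. Either $N$ is tame, or $N\backslash Y$ has a single edge and all the groups $N_v/F$ are nontrivial and tame.}

\smallskip
Suppose first that $N\backslash Y$ has at least two edges. We show that each $N_v/F$ is virtually torsion free. The free product $N/F$ is then virtually torsion free too.

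We may assume that $N_v$ is not virtually cyclic. Take an edge $e\subseteq Y$ at $v$ and an edge $e'\subseteq Y$ in another orbit. Collapse all edges of $S$ outside the orbit of $e'$. Let $L$ be the stabilizer of the collapsed subtree containing $e$. Since $Y$ is connected, we may choose $e'\subseteq Y$ in its orbit so that it is adjacent to this subtree. Lemma~\ref{L:twist} then applies to $L$ and $F$.

The group $Z(L)$ centralizes the infinite group $A_v$, so it fixes $v$ and hence the whole orbit $Lv$. Since $S$ is reduced, $e$ lies in the convex hull of $Lv$. Thus $Z(L)\subseteq F$, and $Z_L(F)/Z(F)$ is virtually torsion free. Its subgroup $Z_{A_v}(F)/Z(F)$ has finite index in $N_v/F$, as required.

Suppose now that $N\backslash Y$ has a single edge. Collapse all other orbits of edges of $S$. Lemma~\ref{L:twist} shows that each $Z_{A_v}(F)$ is tame, hence so is each $N_v$. If some $N_v$ equals $F$, then $N$ is virtually cyclic or equal to some $N_w$, so it is tame. This proves the claim.

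\medskip
We now check that the image of $\Out^0(U)$ in $\Out(A_x)$ belongs to $\cC$ for every vertex $x$ of $U$. For a vertex of $S$, this is the induction hypothesis. For a cylinder with $N$ tame, it is Lemma~\ref{L:tame}.

In the remaining case $N/F$ is $P_1\ast P_2$ or $P_1\ast\ZZ$, where the vertex groups $P_i$ are tame. The image in $\Out(N)$ preserves $F$ and the elliptic subgroups. So a finite index subgroup of it maps with finite kernel to $\Aut(P_1)\times\Aut(P_2)$ or to $P_1\rtimes\Aut(P_1)$. The latter group maps to $\Aut(P_1)^2$ with virtually cyclic kernel $Z(P_1)$. Both groups belong to $\cC$ by Lemma~\ref{L:tame}.

Next, consider an edge $(v,Y)$ of $U$, with stabilizer $N_v$. The centralizer of $N_v$ in $A_v$ normalizes $F$, so it is $Z(N_v)$, which is virtually cyclic. If $N_v\neq F$, then $v$ is the only vertex of $S$ fixed by $N_v$. So $N_v$ is self-normalizing in $N$, and its centralizer in $N$ is again $Z(N_v)$. If $N_v=F$, then $N_v$ is self-normalizing in $A_v$. Its centralizer in $N$ has finite index in $N$, which is tame by the claim.

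So all the groups $C_\epsilon$ are tame hyperbolic groups, and so are their central quotients $\overline C_\epsilon$. By $(L1)$, the $\overline C_\epsilon$ generate the kernel of the restriction to the vertex groups. Restriction and conjugation define a homomorphism
\[\Out^0(U)\longrightarrow\prod_x\Out(A_x)\times\prod_\epsilon\Aut(\overline C_\epsilon),\]
where $x$ and $\epsilon$ range over the finite graph $A\backslash U$. Its image belongs to $\cC$. Its kernel is generated by the centres of the pairwise commuting groups $\overline C_\epsilon$, so it is finitely generated and abelian. Hence $\Out^0(U)\in\cC$, and this group has finite index in $\Out(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hyp}]
An $R$-group is torsion free. Conversely, if $\Out(G)$ is virtually torsion free, then it is virtually an $R$-group by Proposition~\ref{P:factor} and Lemma~\ref{L:C}.

The case where $G$ is virtually torsion free is in Lemma~\ref{L:tame}. If $G$ is one-ended, then $\Out(G)\in\cC$. So the torsion of some finite index subgroup lies in a virtually polycyclic subgroup, and it falls into finitely many conjugacy classes. Since $\Out(G)$ is residually finite by a theorem of Levitt and Minasyan~\cite{LM}, it is virtually torsion free.
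\end{proof}

\begin{thebibliography}{GJLL98}
\small

\bibitem[BL94]{BL} H.~Bass and A.~Lubotzky. Linear-central filtrations on groups. \emph{Contemp. Math.} 169 (1994).

\bibitem[BFH97]{BFH} M.~Bestvina, M.~Feighn and M.~Handel. Laminations, trees, and irreducible automorphisms of free groups. \emph{Geom. Funct. Anal.} 7 (1997).

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel. Train tracks and automorphisms of free groups. \emph{Ann. of Math.} 135 (1992).

\bibitem[BP09]{BP} C.~Bonatti and L.~Paris. Roots in the mapping class groups. \emph{Proc. Lond. Math. Soc.} 98 (2009).

\bibitem[Bor69]{Bor} A.~Borel. \emph{Introduction aux groupes arithm\'etiques}. Hermann, 1969.

\bibitem[Car11]{Car} M.~Carette. The automorphism group of accessible groups. \emph{J. Lond. Math. Soc.} 84 (2011).

\bibitem[CM87]{CM} M.~Culler and J.~Morgan. Group actions on $\RR$-trees. \emph{Proc. Lond. Math. Soc.} 55 (1987).

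\bibitem[Dun85]{Dun} M.~Dunwoody. The accessibility of finitely presented groups. \emph{Invent. Math.} 81 (1985).

\bibitem[FN26]{FN} S.~P.~Fisher and A.~Ng. Outer automorphism groups and the Atiyah Conjecture. arXiv:2606.19606.

\bibitem[FM15]{FM} S.~Francaviglia and A.~Martino. Stretching factors, metrics and train tracks for free products. \emph{Illinois J. Math.} 59 (2015).

\bibitem[GJLL98]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig. An index for counting fixed points of automorphisms of free groups. \emph{Duke Math. J.} 93 (1998).

\bibitem[Gue22]{Gue22} Y.~Guerch. Roots of outer automorphisms of free groups and centralizers of abelian subgroups of $\Out(F_N)$. arXiv:2212.07674.

\bibitem[Gue26]{Gue26} Y.~Guerch. Aperiodicity properties of automorphism groups of free products. arXiv:2601.03947.

\bibitem[Gui04]{Gui04} V.~Guirardel. Limit groups and groups acting freely on $\RR^n$-trees. \emph{Geom. Topol.} 8 (2004).

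\bibitem[Gui08]{Gui08} V.~Guirardel. Actions of finitely generated groups on $\RR$-trees. \emph{Ann. Inst. Fourier} 58 (2008).

\bibitem[GH19]{GH19} V.~Guirardel and C.~Horbez. Algebraic laminations for free products and arational trees. \emph{Math. Ann.} 375 (2019).

\bibitem[GH22]{GH22} V.~Guirardel and C.~Horbez. Boundaries of relative factor graphs and subgroup classification for automorphisms of free products. \emph{Geom. Topol.} 26 (2022).

\bibitem[GL11]{GL11} V.~Guirardel and G.~Levitt. Trees of cylinders and canonical splittings. \emph{Geom. Topol.} 15 (2011).

\bibitem[GL15]{GL15} V.~Guirardel and G.~Levitt. Splittings and automorphisms of relatively hyperbolic groups. \emph{Groups Geom. Dyn.} 9 (2015).

\bibitem[HM20a]{HM} M.~Handel and L.~Mosher. Subgroup decomposition in $\Out(F_n)$. \emph{Mem. Amer. Math. Soc.} 264 (2020).

\bibitem[HM20b]{HMab} M.~Handel and L.~Mosher. Virtually abelian subgroups of $\IA_n(\ZZ/3)$ are abelian. \emph{Michigan Math. J.} 69 (2020).

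\bibitem[Hor14]{Hor14} C.~Horbez. The Tits alternative for the automorphism group of a free product. arXiv:1408.0546.

\bibitem[Hor17]{Hor17} C.~Horbez. The boundary of the outer space of a free product. \emph{Israel J. Math.} 221 (2017).

\bibitem[HW20]{HW} C.~Horbez and R.~D.~Wade. Commensurations of subgroups of $\Out(F_N)$. \emph{Trans. Amer. Math. Soc.} 373 (2020).

\bibitem[Iva92]{Iva} N.~V.~Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[KW00]{KW} I.~Kapovich and D.~T.~Wise. The equivalence of some residual properties of word-hyperbolic groups. \emph{J. Algebra} 223 (2000).

\bibitem[Lev05]{Lev} G.~Levitt. Automorphisms of hyperbolic groups and graphs of groups. \emph{Geom. Dedicata} 114 (2005).

\bibitem[LM14]{LM} G.~Levitt and A.~Minasyan. Residual properties of automorphism groups of (relatively) hyperbolic groups. \emph{Geom. Topol.} 18 (2014).

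\bibitem[Lym22]{Lym} R.~A.~Lyman. Train track maps on graphs of groups. \emph{Groups Geom. Dyn.} 16 (2022).

\bibitem[Ope26]{OAI} OpenAI. A torsion-free hyperbolic group that is not residually finite. Preprint, 2026, \url{github.com/openai/math}.

\bibitem[Osi06]{Osi} D.~Osin. Elementary subgroups of relatively hyperbolic groups and bounded generation. \emph{Internat. J. Algebra Comput.} 16 (2006).

\bibitem[Rey12]{Rey} P.~Reynolds. Reducing systems for very small trees. arXiv:1211.3378.

\bibitem[Seg83]{Seg} D.~Segal. \emph{Polycyclic groups}. Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
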